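\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}\newcommand{\bp}{{\overline{\boldsymbol p}}}
\newcommand{\val}{\operatorname{Val}}\newcommand{\ini}{\operatorname{ini}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\begin{document}

\title{Patchworking curves with multiple points by plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shustin's patchworking theorem lifts plane tropical curves to
algebraic curves with fixed multiple points. We give a short proof by
gluing the normalization from spheres. The statement needs a
correction, since it fails for a double covering of a tropical cubic.
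Once coverings are excluded, our proof needs no further assumption for
trivalent curves, or when all fixed points are simple. In general it
needs a nondegeneracy condition at the vertices of higher valency, on
which the original argument also relies.
\end{abstract}

\section{Introduction}

Viro's patchworking assembles an algebraic curve from simple pieces.
It underlies the existence half of the tropical correspondence
theorems for nodal curves \cite{Mi,Sh0}. Shustin \cite[Theorem 2]{Sh}
extended it to fixed multiple points: a marked tropical curve $Q$ of a
certain class gives $M(Q)$ curves on a toric surface with prescribed
genus, tangencies and multiplicities. This is how non-toric Del Pezzo
surfaces are reached in \cite{IKS}. The only proof known to us is the
original one. It splits each multiple point into simple ones, applies
the patchworking theorem of \cite{Sh0} with its deformation patterns,
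brings the points together again, and recovers the branches from a
second Newton subdivision.

We construct the normalization of the curve instead of its equation.
On the normalization a $\mu$-fold point is just $\mu$ simple
conditions, so nothing has to be split. We glue one sphere for each
vertex, solve a linear problem for the map, and apply the implicit
function theorem once. When several branches through a fixed point
lead to the same vertex, one rescaling separates them, and Shustin's
inequality (T7) says that the rescaled necks still shrink. No earlier
patchworking or correspondence theorem is used.

Our result, Theorem \ref{main}, differs from \cite[Theorem 2]{Sh} in
three ways.
\begin{itemize}
\item The printed statement is false (section \ref{examples}). We add
the condition (T0) that $Q$ is not a covering of another curve. It is
automatic if $Q$ is rational or if one of the fixed points is simple.
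\item We replace conditions (T5) and (T6) of \cite{Sh} by a
nondegeneracy condition (N) at the vertices of valency $>3$. It is
empty for trivalent curves, and we prove it when all fixed points are
simple. It spells out what Steps 6 and 7 of the original proof take
for granted, but it does not follow from (T1)--(T7). {\it Where (N)
fails we do not prove the assertion, and we do not know whether it is
true.}
\item Of the algebraic hypothesis (A5) we need only the clause on
multiplicities.
\end{itemize}
The computation of Welschinger signs in \cite[Theorem 3]{Sh} is a
separate statement and is not treated here.

The closest earlier work is that of Nishinou and Siebert \cite{NS} and
Tyomkin \cite{Ty}, who lift trivalent curves under general constraints
by deforming maps. Our limit data are a coordinate form of theirs.
Degenerating Riemann surfaces are used for the same purpose by
Mikhalkin and by Lang \cite{La}. The linear problem of Step 2 is a
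simple case of the jump problem of \cite{GKN,HN}, and the first order
balance in Step 3 is in the spirit of Speyer's well-spacedness
\cite{Sp}. The orientation, the weights and the inequality (T7) are
taken from \cite{Sh}.

\medskip
{\bf Preliminary notation.} Let $\K$ be the field of convergent complex
Puiseux series in $t$. For $x=ct^r+\dots$ with $c\ne0$ put $\val x=-r$
and $\ini x=c$. Both maps are applied coordinatewise. For
$n=(n',n'')$ we write $z^n=(z^{n'},z^{n''})$, and $\wedge$ denotes the
determinant. For each rational slope we fix a primitive character
$\chi$ of the torus that is trivial on the subgroups $z^n$ of this
slope. The same letter denotes the corresponding linear form on
$\C^2$.

\medskip
{\bf Organization of the material.} Section \ref{trop} describes the
tropical curves, their weights, and the rational curves attached to
their vertices. Section \ref{patch} contains the theorem, its proof,
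and the examples.

\section{Tropical curves and limit curves}\label{trop}

\subsection{Marked tropical curves}

A {\bf tropical curve} is a finite connected metric graph $\Gamma$,
with its univalent vertices at infinity, and a balanced map $h$ to
$\R^2$ that has a constant nonzero integral derivative on each edge.
The infinite edges are called {\bf ends}, and $h$ sends a univalent
vertex to the germ at infinity of its ray. The genus is
$g=b_1(\Gamma)$.

A {\bf flag} $b$ is a finite vertex together with an adjacent edge $e$.
Let $n_b\in\Z^2$ be {\it minus} the derivative of $h$ along $e$ away
from the vertex. Balancing means $\sum n_b=0$ at each finite vertex.
The weight $w(e)$ is the lattice length of $n_b$, and $\chi_b$ is the
character belonging to its slope. The two flags of a finite edge of
length $\ell_e$ are written $b,\bar b$. An edge is {\bf multiple} at
$v$ if another edge leaves $v$ in the same direction, and {\bf simple}
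otherwise.

A {\bf marked curve} $Q=(\Gamma,G,h)$ has a finite set $G\subset\Gamma$
of marked points. We regard a marked interior point of an edge as a
bivalent vertex. At every other finite vertex we require exactly three
directions, spanning $\R^2$. We also require that each component of
$\Gamma\setminus G$ be a tree with exactly one univalent vertex. These
are the regular pseudo-simple curves of \cite{Sh}. The weighted image
of $h$ is denoted by $h_*Q$, and its Newton polygon $\Delta$ is assumed
to be two-dimensional.

Orient each tree towards its univalent vertex. Then marked points are
sources, every unmarked finite vertex has one outgoing edge, and there
are no oriented cycles. We keep the numbering of \cite{Sh} and assume:
\begin{enumerate}\it
\item[(T1)] With the bivalent vertices erased, no edge is multiple at
both endpoints.
\item[(T2)] Marked vertices have valency at most $3$.
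\item[(T3)] $h^{-1}(h(G))=G$, and the outgoing edge of each unmarked
vertex is simple there.
\end{enumerate}
In \cite{Sh}, (T3) is the stronger requirement that $h(G)$ be generic,
in the sense that no curve meets it on all its ends. Our two properties
follow from this. An unmarked point over $h(G)$ would cut off such a
curve, namely a tree upstream of it. If an incoming edge $e$ left a
vertex in the direction of the outgoing edge, we would get such a curve
from the tree upstream of that vertex by rescaling the weights on the
branch of $e$.

\subsection{Weights}

The weight of $Q$ is
$$M(Q)=\prod_{v\ \text{finite}}M(v)\prod_{e\ \text{finite}}w(e),$$
with the following vertex factors. For a bivalent vertex $M(v)=1$. For
a marked trivalent vertex $M(v)=|n_1\wedge n_2|$, where $1,2$ are two
of its flags. For an unmarked trivalent vertex with incoming edges
$e_1,e_2$, it is $|n_1\wedge n_2|/(w(e_1)w(e_2))$.

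If $v$ has valency $>3$, translate the lines of its incoming edges
generically. Consider the trivalent rational curves $Q'$ that have the
same weighted end directions as the star of $v$, with the incoming ends
lying on these lines and marked at infinity. Then
$M(v)=\sum M(Q')$.\footnote{Rule (M5) of \cite{Sh} places the auxiliary
marked points at finite distance, which would add a factor $w(e)$ for
each incoming edge. The count in Step 3(iv) of the proof there uses the
normalization given here.}

\subsection{Limit curves}

A {\bf limit curve} at a finite vertex $v$ is a map
$$\phi(u)=\kappa\prod_{a_b\ne\infty}(u-a_b)^{n_b},\qquad
\kappa\in(\C^*)^2,$$
with a {\bf puncture} $a_b\in\PP^1$ for each flag $b$ at $v$. Two flags
may share a puncture only if they have the same direction. At a
bivalent vertex the punctures are $0,\infty$. Otherwise we place three
flags of different directions at $0,1,\infty$, with the outgoing flag
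at $\infty$ if $v$ is unmarked.

Put $z_b=u-a_b$, or $z_b=1/u$ if $a_b=\infty$. The function
$\chi_b\phi$ is regular and nonzero at $a_b$. Its value there is the
{\bf position} of $b$, and the derivative $\lambda_b$ of
$\log\chi_b\phi$ with respect to $z_b$ is the {\bf tilt} of $b$. If
$a_b$ is not shared, then $\phi=L_bz_b^{n_b}(1+O(z_b))$ with
$L_b\in(\C^*)^2$. We call $\phi$ {\bf immersed} if
$\omega=(\log\phi)'$ has no zeros off the punctures, and the tilt is
nonzero at each puncture of total weight $>1$.

Let $v$ be unmarked, with $k$ incoming edges. Its limit curves form a
connected smooth variety $X_v$ of dimension $k$, and the positions of
the incoming flags give a map $\pi_v:X_v\to(\C^*)^k$.

\begin{lemma}\label{vertex}
(i) The map $\pi_v$ is a local isomorphism at every immersed curve.

(ii) If $v$ has a simple edge of weight $1$, then $\pi_v$ is proper.

(iii) The curves in a generic fibre are immersed and have nonzero
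tilts. At a trivalent vertex every limit curve has these properties,
and $\pi_v$ is a covering of degree $M(v)$.
\end{lemma}

{\bf Proof.} (i) Take $(\dot\kappa,\dot a)$ in the kernel of $d\pi_v$,
and let $\nu=\dot\kappa/\kappa-\sum n_b\dot a_b/(u-a_b)$ be the
variation of $\log\phi$. The rational function $\omega\wedge\nu$
vanishes at $\infty$ and has at most simple poles. Its residue at $a$
is $\sum_{a_b=a}\bigl(n_b\wedge(\nu+\dot a_b\omega)\bigr)(a)$. Each
summand is a multiple of the variation of a position, so it is zero.
Hence $\nu=\theta\omega$ with $\theta$ rational. As $\omega$ has no
finite zeros, $\theta$ is a polynomial of degree at most $1$.

We have $\dot a_b=-\theta(a_b)$ for every incoming $b$. At an unshared
puncture this follows by comparing residues. At a shared one it holds
because the logarithm of the position varies by
$\lambda_b(\dot a_b+\theta(a_b))$ and $\lambda_b\ne0$. The
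normalization now gives $\theta(0)=\theta(1)=0$, so the tangent vector
is zero.

(ii) Write $\phi=\kappa P^{n}R^{\tilde n}$, where $n,\tilde n$ are the
two primitive incoming directions and $P,R$ are monic polynomials. Take
a sequence of curves whose positions converge in $(\C^*)^k$. Change $u$
affinely so that the set of finite punctures has diameter $1$ and, on a
subsequence, converges. Comparing positions, we see that the values of
$|R|$ at the roots of $P$ all have the same order of magnitude
$\epsilon$. Likewise the values of $|P|$ at the roots of $R$ have a
common order $\epsilon'$. If no root of $P$ approaches a root of $R$,
the subsequence converges in $X_v$.

Otherwise $\epsilon,\epsilon'\to0$. Then each limit point $c$ absorbs
$s_c>0$ roots of $P$ and $r_c>0$ roots of $R$, counted with
multiplicity, and there are at least two limit points. Computing the
resultant of these two groups of roots in both ways gives
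$\epsilon^{s_c}\asymp(\epsilon')^{r_c}$, so $s_c/r_c$ does not depend
on $c$. Thus all incoming edges are multiple, and the vector
$\sum_c(s_cn+r_c\tilde n)$ of the outgoing edge is not primitive. This
contradicts the hypothesis.

(iii) Translate the roots of $R$ by a generic constant. Then $P'/P$ and
$R'/R$ have no common finite zero, neither vanishes at a pole of the
other, and the roots of $P$ and of $R$ have different barycentres. So
the required properties fail only on a proper subvariety of $X_v$,
whose image is not dense. At a trivalent vertex $P$ and $R$ are powers
of $u$ and $u-1$, and the properties always hold. There $\pi_v$ is a
translate of an isogeny of degree $|n\wedge\tilde n|$. \proofend

\section{Patchworking theorem}\label{patch}

\subsection{Patchworking data}\label{data}

{\bf Fixed points.} Let $\Sigma$ be the toric surface of $\Delta$ over
$\K$, with its tautological bundle ${\cal L}_\Delta$. Each
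$\gamma\in G$ gets a {\bf label}, which is a point of $\Sigma$ with
valuation $h(\gamma)$. A trivalent $\gamma$ gets two distinct labels.
At most two different labels lie over any point of $\R^2$. The labels
of univalent vertices lie on the toric boundary and are pairwise
distinct. We assume that the set $\bp$ of all labels has generic
initial coefficients, and we write $\mu(p)$ for the number of marked
points labelled by $p$. This restates (A1)--(A4) of \cite{Sh}. The
labelled curve is denoted by $\hat Q$. Its isomorphisms preserve $h$
and the labels.

Let $\cal C$ be the set of reduced irreducible curves
$C\in|{\cal L}_\Delta|$ of genus at most $g$ such that:
\begin{itemize}
\item $C$ has multiplicity at least $\mu(p)$ at each $p\in\bp$ in the
torus;
\item the branches of $C$ on the toric divisors are smooth and
correspond to the ends of $Q$, with contact orders equal to the
weights;
\item at the label of a marked univalent vertex, $C$ is nonsingular and
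has the contact order of that end.
\end{itemize}
We assume:
\begin{enumerate}\it
\item[(A5)] The curves of $\cal C$ have multiplicity exactly $\mu(p)$
at each $p\in\bp$.
\item[(T0)] There is no unramified covering $\Gamma\to\Gamma'$ of
degree $>1$ such that $h$ and the labels are constant on its fibres.
\end{enumerate}

{\bf Bundles.} A {\bf bundle} at $v$ is a maximal set of $m\ge2$ edges
$e_1,\dots,e_m$ that come to $v$ from bivalent vertices
$\gamma_1,\dots,\gamma_m$ with the same label. Let the other edge at
$\gamma_i$ have length $\alpha_i\le\infty$ and lead to $v_i$, and number
the edges so that $\alpha_1\le\dots\le\alpha_m$. We need (T4) of
\cite{Sh} only for bundles:
\begin{enumerate}\it
\item[(T4)] The edges of a bundle at $v$ have weight $1$, and $v$ has a
simple edge of weight $1$.
\item[(T7)] Their common length exceeds
$\alpha_1+\dots+\alpha_{m-2}+2\alpha_{m-1}$.
\end{enumerate}
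Inequality (T7) is inherited by any subset of at least two edges of a
bundle.

\medskip
{\bf Limit data.} A {\bf limit datum} is the result of the following
choices.
\begin{enumerate}
\item At a bivalent vertex with label $p$, take the unique limit curve
with $\phi_v(1)=\ini p$.
\item At a trivalent vertex with labels $p_1,p_2$, take $\phi_v$ and
points $u_1,u_2$ with $\phi_v(u_k)=\ini p_k$. The map
$(u_1,u_2)\mapsto\phi_v(u_1)/\phi_v(u_2)$ is the birational map
$\bigl(\frac{u_1}{u_2},\frac{u_1-1}{u_2-1}\bigr)$ followed by an
isogeny of degree $M(v)$. So there are $M(v)$ solutions, all
nondegenerate.
\item At the unmarked vertices, following the orientation, take
$\phi_v$ so that each incoming edge has the same position as at its
tail. A univalent tail with label $p$ prescribes the position
$\ini\chi(p)$.
\item For each finite edge outside the bundles, take one of the $w(e)$
solutions $q_e\in\C^*$ of
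\begin{equation}L_b\,q_e^{n_b}=L_{\bar b}.\label{glue0}\end{equation}
\end{enumerate}
For a bundle and $\alpha_i<\infty$, put $c_i=\lambda_bq_e$, where $e$
is the edge from $\gamma_i$ to $v_i$ and $b$ is its flag at $v_i$.
Condition (N) requires the following, for all choices.
\begin{enumerate}\it
\item[(N1)] At a vertex $v$ of valency $>3$, parallel incoming edges
have different positions unless they lie in one bundle. Moreover,
either the incoming positions are generic, or $v$ has a simple edge of
weight $1$ and the limit curves with these positions are immersed.
\item[(N2)] For $i<j$ in a bundle, $c_i\ne0$ if $\alpha_i<\alpha_j$,
and $c_i\ne c_j$ if $\alpha_i=\alpha_j$.
\end{enumerate}
By (N1), punctures are shared only within bundles, so (\ref{glue0})
makes sense. By (N1) and Lemma \ref{vertex}, all the $\phi_v$ are
immersed, and there are exactly $\deg\pi_v>0$ choices at each unmarked
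vertex.

The immersion requirement is automatic if $v$ has two simple edges of
weight $1$, since then $P$ or $R$ is linear. Condition (N2) is
automatic if the $\alpha_i$ are distinct and each finite $v_i$ is
trivalent or has generic incoming positions. The next lemma shows that
(N) can fail only downstream of a multiple point.

\begin{lemma}
If no label occurs twice upstream of $v$, then the incoming positions
at $v$ are generic. In particular, (N) holds when $\mu\equiv1$.
\end{lemma}

{\bf Proof.} Multiply the labels of each upstream $\gamma$ by
$\exp X_\gamma$, with $X_\gamma\in\C^2$. For an oriented edge $e$ with
derivative $n_e$, let $\delta_e$ be the resulting change of
$n_e\wedge\log\phi$ at its puncture. Then $\delta_e=n_e\wedge X_\gamma$
if $e$ starts at $\gamma$. At an unmarked vertex the outgoing $\delta$
is the sum of the incoming ones, because in
$\sum_b(n_b\wedge\log\phi)(a_b)$ all terms cancel up to a constant.

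Suppose the incoming edges at $v$ satisfy a nontrivial relation
$\sum k_e\delta_e=0$. Extend $k$ as a constant to the tree upstream of
each of them, and by zero elsewhere. Then $\sum_{e\ni\gamma}k_en_e=0$
for every marked $\gamma$. So $k$ is constant on the edges at $\gamma$,
and zero if $\gamma$ is univalent. The edges on which $k$ takes a given
nonzero value therefore form a bounded graph, balanced away from $v$.
It must then be balanced at $v$ too. This is impossible, since the
incoming vectors at $v$ lie in an open half-plane. \proofend

\subsection{Curves over $\K$ and their dual graphs}

We use three standard facts.

(F1) A holomorphic family of stable pointed curves over a disc, smooth
for $t\ne0$, defines a pointed curve $S$ over $\K$. Meromorphic
functions on the family are rational functions on $S$. The central
fibre is determined by $S$ \cite{Kn}.

(F2) Let $f$ be a pair of such functions whose zeros and poles on $S$
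are distinguished points. The dual graph of the central fibre, with a
ray for each zero or pole, embeds in the Berkovich curve of $S$. The
map $\val f$ is affine on its edges and locally constant off the graph,
and the weighted image of the graph is $\Trop(f_*S)$ \cite{BPR}.

(F3) For a finite morphism of degree $k$ between smooth projective
curves, the local degrees in each fibre of the Berkovich curves add up
to $k$. The local degree at a point is the sum of the local degrees
along the directions lying over any one direction at its image
\cite{ABBR}.

\subsection{The theorem}

\begin{theorem}\label{main}
Let $\hat Q$ and $\bp$ be as in section \ref{data}, satisfying
(T0)--(T4), (T7), (A5) and (N). Then $\cal C$ contains a set
${\cal C}(\hat Q)$ of $M(Q)$ curves with tropicalization $h_*Q$. For a
given $\bp$, non-isomorphic curves $\hat Q$ give disjoint sets.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

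In Steps 1--5 we lift a fixed limit datum to a curve in $\cal C$. In
Step 6 we count.

Each unmarked vertex is the intersection of two rational lines through
earlier vertices. So, after a substitution $t\mapsto t^N$, all vertex
coordinates and edge lengths are integers and the labels are Laurent
series. The symbol $O(t^k)$ stands for $t^k$ times a holomorphic
function of $t$ and the other variables.

\medskip
{\bf Step 1. The surface.} Call the set of flags at a shared puncture a
{\bf cluster}. It is part of a bundle. Number its flags $1,\dots,m$ so
that $\alpha_1\le\dots\le\alpha_m$, and let $\lambda\ne0$ be their
common tilt. We separate their punctures and rescale their coordinates:
$$a_i=a_m+t^{\alpha_i}y_i\quad(i<m),\qquad
z_i=\frac{u-a_i}{t^{\beta_i}},\quad
\beta_i=\min(\alpha_i,\alpha_{m-1})\quad(i\le m).$$
The initial value of $y_i$ is defined by the vanishing at $t=0$ of
\begin{equation}\lambda y_i+c_i-c_mt^{\alpha_m-\alpha_i},
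\label{y}\end{equation}
where the last term is absent if $\alpha_m=\infty$. By (N2),
$a_i-a_j$ is $t^{\min(\beta_i,\beta_j)}$ times a unit.

Our unknowns are the $\kappa_v$, the punctures not fixed by the
normalization (only $a_m$ for a cluster), the points $u_1,u_2$, the
$y_i$, and a number $q_e$ for every finite edge. They vary near their
initial values. For each flag $b$ at $v$ we can write
$$\phi_v=t^{d_bn_b}L_b\,z_b^{n_b}e^{g_b(z_b)},\qquad g_b(0)=0,$$
where $d_i=\sum_{j=1}^m\min(\beta_i,\beta_j)$ in a cluster and $d_b=0$
otherwise. For a small fixed $\varepsilon$, the quantities $L_b^{\pm1}$,
$g_b$, and $1/z_{b'}$ for the other flags $b'$ at $v$, are holomorphic
in $t$, in the unknowns, and in $z_b$ for $|z_b|\le\varepsilon$. An
edge of a bundle has weight $1$, and we let its $q_e$ start at the
unique solution of (\ref{glue0}).

For each finite edge put $\tau_e=t^{\ell_e-d_b-d_{\bar b}}q_e$. Since
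$$d_i\le\beta_1+\dots+\beta_m=\alpha_1+\dots+\alpha_{m-2}+2\alpha_{m-1},$$
condition (T7) gives $\tau_e=O(t)$. For small $t\ne0$ take one sphere
for each finite vertex. For each flag of a finite edge remove the disc
$|z_b|\le|\tau_e|/\varepsilon$, and glue the annuli
$|\tau_e|/\varepsilon<|z_b|<\varepsilon$ in pairs by
$z_bz_{\bar b}=\tau_e$. The result is a compact Riemann surface of
genus $g$.

\medskip
{\bf Step 2. The map.} On the sphere of $v$ we look for the map in the
form
\begin{equation}f=t^{-h(v)}\phi_v\exp\sum_{b\text{ at }v}\rho_b,\qquad
\rho_b=\psi_{\bar b}(\tau_e/z_b),\label{f}\end{equation}
with $\rho_b=0$ for ends. Here each $\psi_b$ is a bounded holomorphic
$\C^2$-valued function on $|z|<\varepsilon$ with $\psi_b(0)=0$. Regard
$r_b=\sum_{b'\ne b}\rho_{b'}$, summed over the flags at $v$, as a
function of $z_b$, and impose
\begin{equation}\psi_b=g_b+r_b-r_b(0)\quad\text{for all }b.
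\label{jump}\end{equation}
This is a linear equation $\psi=g+A\psi$. The operator $A$ depends
holomorphically on $t$ and the unknowns. By the Schwarz lemma its norm,
for the supremum norm on the $\psi_b$, is at most a constant times
$|t|$. Hence $\psi=(1-A)^{-1}g$ is holomorphic in all variables, and
$\psi_b=g_b+O(t)$, $r_b=O(t)$.

On the annulus of $b$, formula (\ref{f}) now reads
$$f=t^{-h(v)+d_bn_b}L_be^{r_b(0)}z_b^{n_b}
\exp\bigl(\psi_b(z_b)+\psi_{\bar b}(z_{\bar b})\bigr).$$
The last factor is symmetric in $b$ and $\bar b$, and the other vertex
of the edge lies at $h(v)-\ell_en_b$. So the two definitions of $f$
agree if and only if
\begin{equation}L_be^{r_b(0)}q_e^{n_b}=L_{\bar b}e^{r_{\bar b}(0)}.
\label{glue}\end{equation}

\medskip
{\bf Step 3. Solving the equations.} We must solve (\ref{glue})
together with the point conditions. These are $f=p$ at the points $1$
or $u_1,u_2$ of the marked spheres, and $\chi f=\chi(p)$ at the
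punctures of the marked ends. After cancelling powers of $t$ they are
holomorphic at $t=0$. Split (\ref{glue}) into its {\bf transverse}
part, obtained by applying $\chi_b$, and a complementary part that
contains $q_e^{\pm w(e)}$. At $t=0$ we get the equations of the limit
datum. The only difficulty is that the $m$ transverse equations of a
cluster then concern one and the same puncture.

Consider a cluster at $v$, with label $p$. Let $e$ be the edge from
$\gamma_k$ to $v_k$, and $b$ its flag at $v_k$. By (T1), $e$ is in no
bundle, so $\tau_e=t^{\alpha_k}q_e$. On the sphere of $\gamma_k$ we have
$g_{\bar k}=0$, so (\ref{jump}) gives $\psi_{\bar k}(z)=\psi_b(\tau_ez)$.
Therefore
\begin{equation}\chi\psi_{\bar k}(1)=t^{\alpha_k}(c_k+O(t)),\qquad
\rho_k=t^{\alpha_k+1}H_k(1/z_k),\label{small}\end{equation}
with $H_k$ holomorphic. Here $c_k$, like $\lambda$ below, is regarded as
a function of the unknowns. Both expressions are zero if $e$ is an end.

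The marked point of the sphere of $\gamma_k$ has $z_{\bar k}=1$. In the
coordinate of the sphere of $v$ this is
$\hat a_k=a_k+t^{\beta_k}\tau_{e_k}$. Given the point condition at
$\gamma_k$, the transverse equation of $e_k$ is equivalent, by
(\ref{jump}), to $\Lambda_k=\log\chi(t^{h(v)}p)$, where
$$\Lambda_k=\log\chi\phi_v(\hat a_k)+\chi\psi_{\bar k}(1)
+\sum_{b\text{ at }v,\ b\ne k}\chi\rho_b(\hat a_k).$$
We claim that for $i<m$
\begin{equation}t^{-\alpha_i}(\Lambda_i-\Lambda_m)=
\lambda y_i+c_i-c_mt^{\alpha_m-\alpha_i}+O(t).\label{diff}\end{equation}
Since $\hat a_i-\hat a_m=t^{\alpha_i}(y_i+O(t))$, the first two terms
of $\Lambda$ give the right-hand side. Each $\rho_b$ contributes only
$O(t^{\alpha_i+1})$ to $\Lambda_i-\Lambda_m$:
\begin{itemize}
\item for $b$ outside the cluster, because $\rho_b=O(t)$ on a fixed
neighbourhood of $a_m$;
\item for $b=j\ge i$, directly by (\ref{small});
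\item for $b=j<i$, by (\ref{small}) and because the two values of
$1/z_j$ differ by
$$\frac{t^{\alpha_j}(\hat a_m-\hat a_i)}{(\hat a_i-a_j)(\hat a_m-a_j)}
=O(t^{\alpha_i-\alpha_j}).$$
\end{itemize}
This proves (\ref{diff}).

For $i<m$ replace the transverse equation of $e_i$ by the vanishing of
(\ref{diff}). The new system is equivalent to the old one for $t\ne0$,
and by (\ref{y}) the initial values solve it at $t=0$. There it is
block triangular, with the following square blocks in order.
\begin{enumerate}
\item The point conditions determine the unknowns at the marked finite
vertices.
\item Following the orientation, the remaining transverse equations and
the conditions at marked ends determine $\kappa_v$ and the punctures at
each unmarked vertex. This block is the restriction of $\pi_v$ to the
locus where the clusters stay together, mapped to a diagonal of the
same dimension. It is nondegenerate by Lemma \ref{vertex}(i).
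\item The complementary equations determine the $q_e$ outside the
clusters.
\item The equations (\ref{diff}) determine the $y_i$, since
$\lambda\ne0$.
\item The remaining complementary equations determine the remaining
$q_e$.
\end{enumerate}
Every block is nondegenerate. The implicit function theorem gives a
solution holomorphic in $t$.

\medskip
{\bf Step 4. The curve over $\K$.} Distinguish on our surfaces the
marked points and the punctures of the ends. As $t\to0$ the surfaces
tend to a stable curve. It consists of the spheres of the vertices and,
for each cluster, a tree of new spheres that separates the $a_i$. By
(F1) and (\ref{f}) we obtain a pointed curve $S$ of genus $g$ over $\K$
and a morphism $f:S\to\Sigma$. It meets the toric boundary only at the
punctures of the ends, with contact orders $w(e)$. Hence
$f_*S\in|{\cal L}_\Delta|$.

By (\ref{f}), the dual graph $\Gamma^\flat$ with the map $\val f$ is
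obtained from $(\Gamma,h)$ by merging initial segments of the edges of
each cluster and adding their weights. So $\Trop(f_*S)=h_*Q$ by (F2).

The pointed map $f$ determines $\hat Q$ and the limit datum up to
isomorphism. Indeed, the new vertices of $\Gamma^\flat$ are the
unmarked finite vertices with collinear edges. Contracting each tree of
them into the adjacent unmarked vertex restores $\Gamma$. The curve
$\phi_v$ is the reduction of $t^{h(v)}f$. Finally, $q_e$ is the leading
coefficient of $z_bz_{\bar b}$, which depends only on the restrictions
of these coordinates to the central fibre.

\medskip
{\bf Step 5. The image lies in $\cal C$.} First, $\phi_v$ is birational
onto its image when $v$ has valency at least $3$. Suppose it factors
through a map $\PP^1\to\PP^1$ of degree $>1$. The puncture of a simple
edge is then totally ramified, so that edge has weight $>1$. By (T4)
there is no bundle at $v$. By (N1) any two punctures differ in direction
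or in position, so all of them are totally ramified. There are at least
three, which contradicts the Riemann--Hurwitz formula.

Now let $k$ be the degree of the map from $S$ to the normalization of
$f(S)$. By (F2), $\Gamma^\flat$ is the locus where $\val f$ is not
locally constant, so it is the full preimage of its image. We have just
seen that the local degree is $1$ at the vertices of $\Gamma$ of
valency at least $3$. Every point of $\Gamma^\flat$ can be reached from
such a vertex by a path along which no other edge has the direction
leading back. By (F3) the local degree stays equal to $1$ along this
path. Thus $\Gamma^\flat$ is an unramified $k$-sheeted covering of its
image.

By (T3), the fibre through a marked point consists of marked points,
and these have the same labels. For univalent and trivalent points this
is immediate. Bivalent points of one fibre have the same position,
which determines the label because $\ini\bp$ is generic. The covering
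commutes with the contraction of Step 4, so (T0) gives $k=1$.

Hence $C=f(S)$ is a reduced irreducible curve of genus $g$ in
$|{\cal L}_\Delta|$, with at least $\mu(p)$ branches at each $p$. Its
branch at an end of weight $1$ is smooth. At an end of weight $>1$ with
flag $b$, the derivative of $\log\chi f$ is $\lambda_b+O(t)$. If the
end starts at a bivalent vertex, the derivative is instead
$\tau_e(\lambda_b+O(t))$, where $e$ is the other edge there and $b$ is
its far flag. In both cases $\lambda_b\ne0$, so the branch is smooth.
Only one branch passes through a boundary point of $\bp$, by (T3) and
because the boundary labels are distinct. Thus $C\in{\cal C}$.

\medskip
{\bf Step 6. The count.} We first show that $\hat Q$ has no
automorphism $\sigma$ of prime order. By (T0), $\sigma$ would fix a
vertex. With any vertex it fixes the outgoing edges, hence everything
downstream. So on the moved vertices and the edges between them we can
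choose a limit datum $\sigma$-invariantly, and then complete it. Since
$\Gamma$ is connected, some edge $e$ goes from a moved vertex to a
fixed one. The edges $e$ and $\sigma e$ have the same position, so by
(N1) they are edges $e_i,e_j$ of a bundle. We have
$\alpha_i=\alpha_j$, and this length is finite by (T7). By (T1),
$v_i\ne v_j$, so these vertices are moved. Then $c_i=c_j$, contrary to
(N2).

By (A5), the distinguished points of $S$ are exactly the preimages of
$\bp$ and of the toric boundary. So $C$ determines the pointed map $f$.
By Step 4, different limit data, as well as non-isomorphic curves
$\hat Q$, give different curves $C$.

The number of limit data is given by the formula for $M(Q)$, with
$\deg\pi_v$ in place of $M(v)$ at the vertices of valency $>3$. For
such a vertex, apply Steps 1--4 to the trivalent curves $Q'$ in the
definition of $M(v)$, with generic labels. This gives $M(v)$ distinct
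$\K$-points in a generic fibre of $\pi_v$, so $\deg\pi_v\ge M(v)$. We
have thus constructed at least $M(Q)$ curves, and we let
${\cal C}(\hat Q)$ consist of $M(Q)$ of them. \proofend

In fact $\deg\pi_v=M(v)$ by \cite[Theorem 3.4]{GPS}, so no curve is
discarded in the last step.

\subsection{On the hypotheses}\label{examples}

{\bf A counterexample without (T0).} On a smooth tropical cubic, mark
one point on the cycle and one interior point on each of eight ends.
The curve follows any small motion of these nine points, so we may take
them generic. Let $Q$ be its connected double covering. Mark the
eighteen preimages, and label the two preimages of the $i$-th point by
the same $p_i$. Then $Q$ is regular and trivalent, of degree $6$ and
genus $1$, and $M(Q)=1$. It satisfies (T1)--(T7) of \cite{Sh}, where
(T4)--(T7) concern only vertices of valency $>3$. The printed theorem
would give a reduced irreducible sextic with nine generic double
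points.

Let $E$ be the cubic through the $p_i$. Any other irreducible curve of
degree $d\le6$, with multiplicities $m_i$ at the $p_i$, satisfies
\begin{equation}\textstyle\sum m_i\le3d-1.\label{bez}\end{equation}
Indeed, B\'ezout's theorem gives $\sum m_i\le3d$, and equality would
impose a relation on generic points of $E$. So the sextic does not
exist.

It remains to check the full hypothesis (A5) of \cite{Sh}. It concerns
irreducible curves of degree $d\le6$, genus at most $g'$ and
multiplicities at least $\mu_i'$, where $\mu_i'\le2$ and
$\sum\mu_i'=3d+g'-1$. They must be finite in number, be immersed, have
exactly this genus and these multiplicities, and satisfy
$H^1(N(-Z))=0$. Here $N$ is the normal sheaf on the normalization and
$Z$ is the preimage of the fixed points.

For $E$ this holds, since $N(-Z)$ is nontrivial of degree $0$. For any
other curve, (\ref{bez}) forces $g'=0$ and $m_i=\mu'_i$. Some $m_i$
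equals $1$, as otherwise $d\in\{1,3,5\}$ and the curve would have
$(3d-1)/2>\binom{d-1}2$ double points. Move that generic point and keep
the others fixed. This gives a nonzero section of $N$ modulo torsion
with at least $3d-2=\deg N$ zeros. So there is no torsion, the curve is
immersed, and $N(-Z)\cong{\cal O}(-1)$. This yields both the finiteness
and the vanishing.

\medskip
{\bf Condition (N).} Step 6 of \cite{Sh} asserts that the positions
stay generic at the vertices called non-special there, and that at the
others the limit curves are transversal and have smooth branches.
Step 7 treats collisions in bundles only, and the Newton diagram and
the distinct lines used there presuppose (N2). These properties do not
follow from (T1)--(T7). Take $n=(1,0)$ and $\tilde n=(1,2)$. At a
vertex with a bundle of three edges $n$ and a bundle of two edges
$\tilde n$, one of the limit curves is, in a suitable affine
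coordinate, $\kappa u^{3n}(u^2-1)^{\tilde n}$. It has a cusp at $u=0$,
so (N1) fails. With one edge $n$ in place of three, the limit curve
$\kappa u^n(u^2-1)^{\tilde n}$ has zero tilt at $u=0$. So (N2) fails if
this vertex is the vertex $v_1$ of another bundle with
$\alpha_1<\alpha_2$. Theorem \ref{main} makes no claim about such
curves.

\end{document}
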